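\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[T1]{fontenc}
\usepackage[margin=2.8cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{corollary}[subsection]{Corollary}
\newtheorem{lemma}[subsection]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[subsection]{Remark}
\numberwithin{equation}{subsection}
\newcommand{\sO}{\mathscr O}
\newcommand{\sF}{\mathscr F}
\newcommand{\sG}{\mathscr G}
\newcommand{\sJ}{\mathscr J}
\newcommand{\sL}{\mathscr L}
\newcommand{\cC}{\mathcal C}
\newcommand{\cU}{\mathcal U}
\newcommand{\bA}{\mathbb A}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\fp}{\mathfrak p}
\newcommand{\ra}{\mathrm a}
\newcommand{\rc}{\mathrm c}
\newcommand{\rlc}{\mathrm{lc}}
\newcommand{\sw}{\mathrm{sw}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\codim}{codim}
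\DeclareMathOperator{\Spec}{Spec}

\begin{document}

\title[Conductor divisors over an arbitrary base]{Semi-continuity for conductor divisors over an arbitrary base and in singular families}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the conductor divisor of an \'etale sheaf, and more generally the sum of its $m$ largest ramification slopes, is lower semi-continuous in smooth families of any relative dimension. The base may have mixed characteristic and the boundary may be singular. The logarithmic analogue holds when one of the multiplicities of the boundary is prime to the residue characteristic, and it has counterexamples for every other choice of multiplicities. For families with singular fibers, semi-continuity holds up to the Jacobian ideal, and this error term is attained. These results extend a theorem of Hu and Teyssier.
\end{abstract}
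\maketitle
\tableofcontents

\section{Introduction}

\subsection{}
Fix a finite field $\Lambda$ whose characteristic $\ell$ is invertible on all schemes considered. Take a smooth relative curve over an excellent noetherian base, a divisor finite and flat over the base, and a lisse sheaf of $\Lambda$-modules on its complement. On each geometric fiber, add up the Swan conductor and the rank over the points of the divisor. Deligne and Laumon proved that this sum is constant on a dense open subset of an irreducible base and can only drop under specialization \cite[2.1.1]{La}. We study the same question for finer invariants and for fibers of any dimension.

\subsection{}\label{slopes}
Let $Z$ be a normal scheme of finite type over an algebraically closed field, $\sF$ a lisse sheaf of rank $r$ on a dense open subscheme, and $E$ a prime divisor of $Z$. Let $K$ be the completion of the function field along $E$. The sheaf gives a representation $M$ of the absolute Galois group $G_K$, which carries the filtrations $G_K^t$ and $G^t_{K,\log}$ of Abbes and Saito \cite{AS1}. For $1\le j\le r$, with the convention $\sup\emptyset=0$, put
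\begin{align*}
\ra_j(E)&=\sup\{t\in\bQ_{>0} : \codim M^{G_K^t}\ge j\},\qquad \rc_j(E)=\max(\ra_j(E),1),\\
\rlc_j(E)&=\sup\{t\in\bQ_{>0} : \codim M^{G_{K,\log}^t}\ge j\}.
\end{align*}
The $\rc_j$ and the $\rlc_j$ are the slopes and the logarithmic slopes, in decreasing order. The $\ra_j$ refine the $\rc_j$ by giving slope $0$ to the inertia invariants. We write $\ra^{(m)}=\ra_1+\dots+\ra_m$, and likewise $\rc^{(m)}$ and $\rlc^{(m)}$. Thus $\rc^{(1)}$ is the conductor and $\rlc^{(1)}$ the logarithmic conductor, while $\rc^{(r)}$, $\rlc^{(r)}$ and $\ra^{(r)}$ are the total dimension, the Swan conductor and the Artin conductor.

\subsection{}\label{setting}
Let $S$ be an irreducible noetherian scheme with generic point $\eta$, and $f\colon X\to S$ a smooth morphism of finite type and of pure relative dimension $n\geq 1$. Let $D=\sum_{i\in I}D_i$ be a finite sum of irreducible relative effective Cartier divisors with distinct supports. When $S$ is regular, every relative effective Cartier divisor has this form. Let $\sF$ be a lisse sheaf of rank $r$ on $U=X-D$.

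The components of the geometric generic fiber $D_{i,\bar\eta}$ are conjugate. Hence they have a common multiplicity $e_i$ and common slopes, which we write $\ra_j(D_{i,\bar\eta})$, $\rc_j(D_{i,\bar\eta})$ and $\rlc_j(D_{i,\bar\eta})$. For $s\in S$ and an irreducible component $E$ of $D_{\bar s}$, put
\[
\mu_i=\mu_i(E)=e_i^{-1}\ord_E(D_{i,\bar s}).
\]
This is an integer (see \ref{proofi}). Slopes along $E$ are always those of the restriction of $\sF$ to the fiber $U_{\bar s}$.

\subsection{}
Semi-continuity in higher relative dimension was proved, for families of varieties over a perfect field of positive characteristic, by Hu and Yang for the total dimension \cite{HY} and by Hu for the Swan conductor \cite{H19}. Hu treated the conductor on smooth relative curves over an excellent base of characteristic $p$ \cite[Theorem 7.2]{H23}, in analogy with Andr\'e's theorem on Poincar\'e--Katz ranks \cite{An}. The closest result to ours is due to Hu and Teyssier \cite[Theorem 1.8]{HT}. They assume that $S$ is of finite type over a perfect field of characteristic $p>0$ and that each $D_i$ is smooth over $S$, so that $\mu_i\in\{0,1\}$. Read coefficient by coefficient, their theorem says that
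\begin{equation}\label{HTineq}
\rc_1(E)\le\sum_i\mu_i\,\rc_1(D_{i,\bar\eta}),\qquad
\rlc_1(E)+1\le\sum_i\mu_i\bigl(\rlc_1(D_{i,\bar\eta})+1\bigr),
\end{equation}
with equality over a dense open subset of $S$. Our first result drops both assumptions and covers all the partial sums, that is, the whole Newton polygon.

\begin{theorem}\label{main}
In the situation of \ref{setting}, let $s\in S$, let $E$ be an irreducible component of $D_{\bar s}$ and let $1\le m\le r$.
\begin{itemize}
\item[(i)] We have
\[
\ra^{(m)}(E)\le\sum_i\mu_i\,\ra^{(m)}(D_{i,\bar\eta})
\qquad\text{and}\qquad
\rc^{(m)}(E)\le\sum_i\mu_i\,\rc^{(m)}(D_{i,\bar\eta}).
\]
\item[(ii)] We always have
\begin{equation}\label{logweak}
\rlc^{(m)}(E)\le\sum_i\mu_i\bigl(\rlc^{(m)}(D_{i,\bar\eta})+m\bigr).
\end{equation}
If some $\mu_{i_0}$ is non-zero in $k(s)$, then
\begin{equation}\label{hybrid}
\rlc^{(m)}(E)\le\rlc^{(m)}(D_{i_0,\bar\eta})-\rc^{(m)}(D_{i_0,\bar\eta})+\sum_i\mu_i\,\rc^{(m)}(D_{i,\bar\eta}),
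\end{equation}
and consequently
\begin{equation}\label{logstrong}
\rlc^{(m)}(E)+m\le\sum_i\mu_i\bigl(\rlc^{(m)}(D_{i,\bar\eta})+m\bigr).
\end{equation}
\item[(iii)] There is a dense open subset $V\subseteq S$ with the following property. If $s\in V$, then $E$ lies in a single $D_i$, we have $\mu_i=1$, and all the slopes $\ra_j$, $\rc_j$, $\rlc_j$ along $E$ equal those along $D_{i,\bar\eta}$.
\end{itemize}
\end{theorem}

One might expect \eqref{logstrong} to hold without any condition. It does not, and the condition on the multiplicities in (ii) is the best possible one.

\begin{theorem}\label{counter}
Let $p$ be a prime, and assume that $\Lambda$ contains a primitive $p$-th root of unity. Let $(\mu_i)_{i\in I}$ be any non-empty finite family of positive multiples of $p$. Then there is an instance of \ref{setting} with $S=\bA^1_{\overline{\mathbb F}_p}$, $n=2$ and $r=1$, and a component $E$ with these multiplicities, for which \eqref{logweak} is an equality. In particular \eqref{logstrong} fails.
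\end{theorem}

\subsection{}\label{singular}
We deduce Theorem \ref{main}(i) from a statement in which $f$ need not be smooth. Let $S$ be as above and $f\colon X\to S$ a morphism of finite type. Let $U\subseteq X$ be an open subscheme which is dense in every fiber and smooth over $S$ of pure relative dimension $n\ge1$, and let $\sF$ be a lisse sheaf of rank $r$ on $U$. We denote by $Z_{\bar s}$ the normalization of $(X_{\bar s})_{\mathrm{red}}$, and by $\sJ$ the Jacobian ideal of $f$, that is, the $n$-th Fitting ideal of $\Omega^1_{X/S}$. It is the unit ideal where $f$ is smooth.

\begin{theorem}\label{mainsing}
In the situation of \ref{singular}, let $1\le m\le r$. Let $R$ be an effective Cartier divisor with rational coefficients on $X$ whose support contains no irreducible component of a fiber. Assume that $\ra^{(m)}(E)\le\ord_E R$ for every prime divisor $E$ of $Z_{\bar\eta}$. Then, for every $s\in S$ and every prime divisor $E$ of $Z_{\bar s}$,
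\[
\sum_{j=1}^m\max\bigl(\ra_j(E)-\ord_E\sJ,\,0\bigr)\le\ord_E R.
\]
In particular $\ra^{(m)}(E)\le\ord_ER+m\ord_E\sJ$.
\end{theorem}

The error term is attained (\ref{exjac}). For flat families of Gorenstein curves, $\sJ$ can be replaced by the conductor ideal of the normalization of the fiber (Remark \ref{gorenstein}). The example in \ref{exjac} shows that this is impossible for surfaces.

In characteristic zero all ramification is tame, so Theorem \ref{main}(i) has the following immediate consequence, in which $s$ may have positive characteristic.

\begin{corollary}\label{mixed}
In the situation of \ref{setting}, assume that $k(\eta)$ has characteristic $0$, and let $d_i$ be the codimension of the inertia invariants along $D_{i,\bar\eta}$. Then $\ra^{(m)}(E)\le\sum_i\mu_i\min(m,d_i)$. In particular $\rc_1(E)\le\sum_i\mu_i$, whatever the sheaf $\sF$.
\end{corollary}

\begin{remark}
The proof has two parts. The first compares the slopes along a divisor with those on a generic curve section (Proposition \ref{compare}). Cutting by curves is also the strategy of \cite{HY,H19,HT}, where non-characteristic curves are used. On a singular fiber the curve sections can all be characteristic, so we work with radii of convergence instead.

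The second part is a maximum principle on the skeleton of a non-archimedean curve (Theorem \ref{curves}). It builds on known ideas. The ramification filtrations at points of Berkovich curves are studied by Temkin \cite{Te}. The harmonicity formula in Proposition \ref{local}(3) goes back to Kato's conductors with differential values \cite{Ka}; see Ramero \cite{Ra}, Bah \cite{Ba} and Bojkovi\'c \cite{Bo} for related formulas. The passage to partial sums is modeled on the theory of $p$-adic differential equations \cite[Chapter 11]{Ke}, \cite{PP}.

For logarithmic slopes we use Kummer covers as in \cite{H19,HT}, and the bound on denominators of \cite{HT}. Under the assumptions of \cite{HT}, the case $m=1$ of \eqref{hybrid} is implicit in their proof. We do not address the local acyclicity part of the theorem of Deligne and Laumon.
\end{remark}

\section{Notation}

\subsection{}
A \emph{lisse sheaf} is a locally constant constructible \'etale sheaf of $\Lambda$-modules of constant rank. For a point $s$ of a scheme, $\bar s$ is the spectrum of an algebraic closure of $k(s)$. We put $x^+=\max(x,0)$. Empty partial sums, such as $\ra^{(0)}$, are zero. A function or a vector field which vanishes identically has order $+\infty$. An effective Cartier divisor with rational coefficients is locally of the form $\kappa\cdot\mathrm{div}(g)$, with $g$ a regular function and $\kappa\in\bQ_{>0}$.

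\subsection{}\label{trait}
A \emph{trait} is the spectrum of a complete discrete valuation ring with algebraically closed residue field. If $S$ is irreducible and noetherian and $s\ne\eta$, there is a morphism from a trait to $S$ sending the generic point to $\eta$ and the closed point to $s$ \cite[II, 7.1.9 and $0_{\mathrm{III}}$, 10.3.1]{EGA}.

\subsection{}
The letter $\Omega$ denotes an algebraically closed field, complete for a non-trivial real valuation $v$, with valuation ring $\sO_\Omega$ and residue characteristic different from $\ell$. The valuation of a tuple is the least valuation of its entries. Analytic spaces are those of Berkovich.

\section{Geometric preliminaries}

We start with a form of Hensel's lemma.

\begin{lemma}\label{hensel}
Let $P_1,\dots,P_{N-1}\in\sO_\Omega[z_1,\dots,z_N]$ vanish at $\alpha\in\sO_\Omega^N$, and consider the derivation
\begin{equation}\label{theta}
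\theta(\phi)=\det\frac{\partial(P_1,\dots,P_{N-1},\phi)}{\partial(z_1,\dots,z_N)}.
\end{equation}
Assume that $J=\min_iv(\theta(z_i)(\alpha))$ is finite. Let $y$ be a linear form over $\sO_\Omega$ with $v(\theta(y)(\alpha))=J$. Then $y-y(\alpha)$ is an isomorphism from the analytic space $\{P=0,\ v(z-\alpha)>J\}$ to the open disc $\{v>J\}$.
\end{lemma}

\begin{proof}
The reduction of $y$ is non-zero. After an integral affine change of coordinates, we have $\alpha=0$ and $z=(y,z')$. Write the linear part of $P$ as $Q_0y+Qz'$ and put $\Delta=\det Q$, so that $v(\Delta)=J$. By Cramer's rule, $Q^{-1}Q_0$ and $\Delta Q^{-1}$ are integral. Substitute $z=\Delta\cdot(Y,Z')$. Then $\Delta^{-1}Q^{-1}P$ has integral coefficients and linear part $Z'+Q^{-1}Q_0Y$. Hence $(Y,\Delta^{-1}Q^{-1}P)$ defines an automorphism of $\sO_\Omega[[Y,Z']]$, and so of the open unit polydisc.
\end{proof}

\subsection{}\label{generic}
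Let $k$ be an algebraically closed field and $X\subseteq\bA^N_k$ a closed subscheme, with a dense open subscheme $U$ which is smooth of pure dimension $n\geq1$. Let $Z$ be the normalization of $X_{\mathrm{red}}$. Take a matrix of indeterminates $u=(u_{ij})$ of size $n\times N$, further indeterminates $u'=(u'_2,\dots,u'_n)$, and an algebraically closed field $k'\supseteq k(u,u')$. Put $y_i=\sum_ju_{ij}z_j$. The \emph{generic curve} $C\subseteq X_{k'}$ is defined by
\begin{equation}\label{section}
y_2=u'_2,\quad\dots,\quad y_n=u'_n .
\end{equation}
It is a geometric generic fiber of the morphism $(u,y_2,\dots,y_n)\colon X\times\bA^{nN}\to\bA^{nN+n-1}$. We denote by $C^\nu$ the normalization of $C_{\mathrm{red}}$.

\begin{lemma}\label{bertini}
\begin{itemize}
\item[(1)] The scheme $C\cap U_{k'}$ is a smooth curve, dense in $C$. In particular there is a natural morphism $C^\nu\to Z\times\bA^{nN}$.
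\item[(2)] Each point $b$ of $C^\nu$ outside $U_{k'}$ maps to the generic point of $E\times\bA^{nN}$ for a prime divisor $E\subseteq Z-U$. Every such $E$ occurs.
\item[(3)] Let $q$ be the order at $b$ of a local equation of $E$. If $X$ is smooth, then $q=1$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $W\subseteq\bA^N_k$ be a non-empty smooth subscheme of pure dimension $d\ge n-1$. The morphism $W\times\bA^{nN}\to\bA^{nN+n-1}$ is smooth except where $dy_2,\dots,dy_n$ are dependent on the tangent space of $W$. This locus has codimension at least $d-n+2$, hence dimension less than $nN+n-1$. So the morphism is dominant, and its generic fiber is smooth of dimension $d-n+1$. Taking $W=U$ gives (1), since density passes to geometric generic fibers.

The image of $b$ lies in $(Z-U)\times\bA^{nN}$, which has dimension at most $nN+n-1$, and it lies over the generic point of $\bA^{nN+n-1}$. This proves the first assertion of (2). Conversely, given $E$, take for $W$ the smooth locus of its image in $X$. We see that $E\times\bA^{nN}$ meets the generic fiber of $Z\times\bA^{nN}$. The base change of this fiber to $k'$ is finite over $C$ and contains $C\cap U_{k'}$ as a dense open subscheme, so $C^\nu$ maps onto it. Finally, if $X$ is smooth, then $C$ and $C\cap W_{k'}$ are smooth, which gives (3).
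\end{proof}

\begin{lemma}\label{branch}
Let $X$ be smooth over a trait with residue field $k$, and $D$ a relative effective Cartier divisor. Let $E$ be a component of the special fiber of $D$ whose multiplicity is non-zero in $k$. After a finite extension of the trait, and on an \'etale neighborhood of the generic point of $E$, the divisor $D$ contains a divisor which is smooth over the trait and passes through that point.
\end{lemma}

\begin{proof}
Let $\varpi$ be a uniformizer of the trait and $A$ the strict henselization of $X$ at the generic point of $E$. It is an excellent regular local ring of dimension $2$. If $g$ is an equation of $D$, the multiplicity of $E$ is the length of $A/(g,\varpi)$. This length is additive in $g$, so $g$ has a prime factor $g_1$ for which it is non-zero in $k$.

The normalization $B$ of $A/g_1$ is a strictly henselian discrete valuation ring, finite over $A$. The length of $A/(g_1,\varpi)$ is the product of $e=\ord_B\varpi$ and the degree of the residue extension, which is purely inseparable. Hence this extension is trivial and $e$ is invertible in $k$. So $B$ has a uniformizer $\varpi^{1/e}$, and $A'=A[\varpi^{1/e}]\to B$ is surjective by Nakayama's lemma. Its kernel is generated by a factor $g_0$ of $g$, and $A'/(g_0,\varpi^{1/e})$ is a field. As $E$ is generically smooth over $k$, the function $g_0$ defines the required divisor.
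\end{proof}

\subsection{}\label{skeleta}
We recall what we need on skeleta, from \cite[Theorem A and \S\S3--5]{ABBR}. Let $Y$ be a connected smooth projective curve over $\Omega$. A point $y\in Y^{\mathrm{an}}$ of type $2$ is a valuation $v_y$ on $\Omega(Y)$, whose residue field is the function field of a smooth projective curve $C_y$, of genus $g_y$. Its valuation ring $\sO_y$ is a local ring of a semi-stable model, at a generic point of the special fiber. We call $w\in\sO_y$ \emph{separating} if its reduction has non-zero differential. In that case $\sO_y$ is a localization of an \'etale $\sO_\Omega[w]$-algebra. For $\phi\in\Omega(Y)^\times$, we write $\tilde\phi$ for the reduction of $\phi/c$, where $c\in\Omega$ and $v(c)=v_y(\phi)$, with $c=1$ if $v_y(\phi)=0$.

A \emph{skeleton} is a connected finite metric graph in $Y^{\mathrm{an}}$ whose vertices have type $2$. Some edges, the \emph{legs}, are infinite and lead to closed points of $Y$, the \emph{punctures}. We only use skeleta without loop edges. For a vertex $y$, each closed point $\fp\in C_y$ determines a component $A_\fp$ of the complement of the vertices in $Y^{\mathrm{an}}$. It is an open annulus or an open disc, and it contains at most one edge. We identify the edges at $y$ with the corresponding points $\fp$. There is a rational function $w$ which is a coordinate on $A_\fp$, reduces to a uniformizer at $\fp$, and vanishes at the puncture if there is one. Along the edge, $v(w)$ is the distance to $y$. Suppose that $\phi\in\Omega(Y)^\times$ has no zero or pole on $A_\fp$, except possibly at the puncture. Then:
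\begin{itemize}
\item if $\fp$ is not an edge, $\ord_\fp\tilde\phi=0$;
\item if $\fp$ is an edge, $v(\phi)$ is affine along it, with slope $\ord_\fp\tilde\phi$; for a leg, this is also the order of $\phi$ at the puncture.
\end{itemize}

Let $Y\to X$ be a possibly ramified Galois cover of such curves, with group $G$. There is a skeleton $\Gamma$ of $X$, with the branch points among its punctures, whose inverse image is a skeleton of $Y$, with vertices and punctures the inverse images of those of $\Gamma$. One may prescribe finitely many further punctures and vertices, and one may subdivide edges at points of type $2$. Let $G_y$ be the stabilizer of a vertex $y$ and $G_\fp\subseteq G_y$ that of $\fp\in C_y$. If $\fp$ is an edge, then $G_\fp$ is the stabilizer of each of its interior points, and the projection to $\Gamma$ multiplies lengths on it by $|G_\fp|$.

\section{Ramification along generic curves}

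\subsection{}
We keep the notation of \ref{slopes} and recall \cite[Propositions 3.7 and 3.15]{AS1}. The group $G_K^t$ is the inertia group for $0<t\le1$, and $G_K^{t+1}\subseteq G^t_{K,\log}\subseteq G_K^t$. Hence
\begin{equation}\label{sandwich}
\rlc_j\le\rc_j\le\rlc_j+1 .
\end{equation}
All slopes are invariant under \'etale localization. Let $\beta$ be an integer invertible in $K$, and let $E'$ lie above $E$ in the cover obtained by extracting a $\beta$-th root of an equation of $E$. Then $\rlc_j(E')=\beta\,\rlc_j(E)$, so that
\begin{equation}\label{kummer}
\beta\,\rlc_j(E)\le\rc_j(E')\le\beta\,\rlc_j(E)+1 .
\end{equation}
On a curve the $\rlc_j$ are the classical upper slopes. There, if $d$ is the codimension of the inertia invariants,
\begin{equation}\label{classical}
\ra^{(m)}=\rlc^{(m)}+\min(m,d).
\end{equation}

\subsection{}\label{balls}
Assume that $Z$ is affine over the algebraically closed field $k$. Let $Z'$ be its normalization in the finite \'etale cover representing $\sF$. Embed an algebraic closure $\overline K$ in a valued field $\Omega$, with $v(K^\times)=\mathbb Z$. We get a tautological point $\alpha\in Z(\sO_\Omega)$, and $M$ is the fiber of $Z'(\Omega)$ over $\alpha$. Since $Z$ is smooth at the generic point of $E$, the residue class of $\alpha$ in $Z_\Omega^{\mathrm{an}}$ is an open unit polydisc centered at $\alpha$. For $t\in\bQ_{>0}$, let $B_E(t)$ be the closed polydisc of points congruent to $\alpha$ modulo elements of valuation $\ge t$. For $\xi\in M$, the map $Z'\to Z$ is \'etale at $\xi$. So each $\phi\in\sO(Z')$ has a Taylor expansion $\phi_\xi$, which is a formal function on $Z_\Omega$ at $\alpha$.

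\begin{lemma}\label{radius}
The following conditions are equivalent:
\begin{itemize}
\item[(a)] $\xi$ is fixed by $G_K^t$;
\item[(b)] $Z'\to Z$ has an analytic section over $B_E(t)$ sending $\alpha$ to $\xi$;
\item[(c)] $\phi_\xi$ converges on $B_E(t)$ for every $\phi\in\sO(Z')$.
\end{itemize}
In particular, the slopes $\ra_j$, $\rc_j$ and $\rlc_j$ are unchanged by an algebraically closed extension of $k$.
\end{lemma}

\begin{proof}
Clearly (b) and (c) are equivalent. To compare (a) and (b), shrink $Z$ around the generic point of $E$, so that $Z$ and $Z'$ are smooth and $Z'\to Z$ is finite flat. The scheme $Z'\times_Z\Spec\sO_K$ is the normalization of $\sO_K$ in the \'etale $K$-algebra attached to the $G_K$-set $M$. It is the closed subscheme of the smooth $\sO_K$-scheme $Z'\otimes_k\sO_K$ obtained by pulling back the section $\alpha$ of $Z\otimes_k\sO_K$. Its $t$-th tubular neighborhood is therefore the inverse image $B'$ of $B_E(t)$. By the definition of the filtration, $\pi_0(B')=M/G_K^t$; see \cite[\S3.1]{AS1}, and \cite[\S\S1--2]{AS2} for general smooth embeddings. Thus (a) says that the component of $B'$ through $\xi$ has degree one over $B_E(t)$. As $B'$ is smooth, this is equivalent to (b).

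Condition (b) is insensitive to extending $k$. This gives the last assertion for $\ra_j$ and $\rc_j$, and \eqref{kummer} with $\beta\to\infty$ gives it for $\rlc_j$.
\end{proof}

\subsection{}\label{field}
Return to the situation of \ref{generic}, and let $\sF$ be a lisse sheaf on $U$. Choose polynomials $F=(F_1,\dots,F_{N-n})$ in the ideal of $X$. Let $\theta$ be the derivation \eqref{theta} attached to
\[
P=(F_1,\dots,F_{N-n},\,y_2-u'_2,\dots,y_n-u'_n).
\]
It induces a vector field on $C\cap U_{k'}$, because the conormal bundle of this curve has rank $N-1$. For a prime divisor $E$ of $Z$, let $J_F(E)$ be the least order along $E$ of a maximal minor of $\partial F/\partial z$.

\begin{proposition}\label{compare}
Let $b$, $E$ and $q$ be as in Lemma \ref{bertini}, and put $J=J_F(E)$. Then, for every $j$:
\begin{itemize}
\item[(1)] $\ra_j(b)\le q\,\ra_j(E)$;
\item[(2)] $\ord_b\theta\ge0$, where $\theta$ is viewed as a rational vector field on $C^\nu$;
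\item[(3)] $q\,(\ra_j(E)-J)^+\le(\ra_j(b)-\ord_b\theta)^+$.
\end{itemize}
\end{proposition}

\begin{proof}
Let $K'=k'((w))$ be the local field of $C^\nu$ at $b$, and $\Omega$ a completed algebraic closure of $K'$, with $v(w)=1/q$. By Lemma \ref{bertini}(2), we have $K\subseteq K'$, and the residues of the $u_{ij}$ are algebraically independent over the residue field of $K$. So $v$ induces the Gauss valuation on $\overline K(u)$. The tautological point of $C^\nu$ maps to that of $Z$, and we call both $\alpha$. The disc $B_b(qt)$ is $\{v(w-w(\alpha))\ge t\}$, and it maps into $B_E(t)$.

(1) It suffices to show that $M^{G_K^t}\subseteq M^{G_{K'}^{qt}}$ for all $t>0$. For $t\le1$, this holds because inertia maps to inertia. For $t>1$, the polydisc $B_E(t)$ lies in $U_\Omega^{\mathrm{an}}$. A section of $\sF$ over it pulls back to $B_b(qt)$, and Lemma \ref{radius} applies.

(2) If $J=\infty$, then $\theta=0$ near $b$, and (2) and (3) are trivial. Assume that $J$ is finite. By Laplace expansion, each $\theta(z_i)$ is a $\mathbb Z[u]$-linear combination of maximal minors of $\partial F/\partial z$. In the expansion of $\theta(y_1)$, the coefficients are the maximal minors of $u$, up to sign, and these have no monomial in common. Therefore
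\[
v(\theta(z_i)(\alpha))\ge J=v(\theta(y_1)(\alpha)).
\]
Lemma \ref{hensel} gives an open disc $H$ in $\{P=0\}$, with coordinate $Y_1=y_1-y_1(\alpha)$, defined by $v(Y_1)>J$. Near $\alpha$, the smooth curves $C_\Omega$ and $\{P=0\}$ agree, so the ideal of $C$ vanishes on all of $H$. Thus $H$ is a smooth open subspace of $C_\Omega^{\mathrm{an}}$, and it is also an open subspace of the normalization.

On the normalization, the locus $v(z-\alpha)>0$ is a finite disjoint union of residue classes. It contains $H$, which is connected, so $H$ lies in the residue class of $\alpha$. Hence the only zero of $w-w(\alpha)$ on $H$ is a simple zero at $\alpha$. The function $(w-w(\alpha))/Y_1$ is then invertible on a disc, so its valuation is constant. Its value at $\alpha$ is that of $\theta(w)/\theta(y_1)$. Putting $\omega=\ord_b\theta/q$, we obtain
\begin{equation}\label{scaling}
v(w-w(\alpha))=v(Y_1)+\omega-J\quad\text{on }H.
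\end{equation}
The left side is positive and $v(Y_1)$ can be arbitrarily close to $J$. So $\omega\ge0$.

(3) It suffices to show, for $t\in\bQ_{>0}$, that an element $\xi\in M$ fixed by $G_{K'}^{q(\omega+t)}$ is fixed by $G_K^{J+t}$. Since $\theta(y_1)(\alpha)\ne0$, the functions $Y_i=y_i-y_i(\alpha)$, for $1\le i\le n$, are \'etale coordinates on $U_{\overline K(u)}$ at $\alpha$. For $\phi\in\sO(Z')$, write
\[
\phi_\xi=\sum_{d\ge0}\phi_d(Y_1,\dots,Y_n),
\]
where $\phi_d$ is homogeneous of degree $d$ with coefficients in $\overline K(u)$. Put $\varepsilon=(1,0,\dots,0)$. The restriction of $\phi_\xi$ to $C$ is $\sum\phi_d(\varepsilon)Y_1^d$. By Lemma \ref{radius} for $C^\nu$ and \eqref{scaling}, it converges for $v(Y_1)\ge J+t$.

For $\gamma\in\mathrm{GL}_n(k)$, the substitution $u\mapsto\gamma u$ is an isometric $\overline K$-automorphism $\gamma^*$ of $\overline K(u)$. The formal function $\phi_\xi$ is defined over $\overline K$, so $\phi_d(Y)=(\gamma^*\phi_d)(\gamma Y)$. Hence $\phi_d(\gamma^{-1}\varepsilon)=\gamma^*(\phi_d(\varepsilon))$, and $\phi_d$ has the same valuation at all non-zero points of $k^n$. As $k$ is infinite and embeds in the residue field, this common value is the least valuation of a coefficient of $\phi_d$. So $\phi_\xi$ converges on the whole polydisc $v(Y)\ge J+t$. The $Y_i$ have valuation at least $J+t$ on $B_E(J+t)$. Therefore $\phi_\xi$ converges on $B_E(J+t)$, and Lemma \ref{radius} concludes.
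\end{proof}

\begin{corollary}\label{equal}
If $X$ is smooth, then $\ra_j(b)=\ra_j(E)$ for every $j$.
\end{corollary}

\begin{proof}
We have $q=1$, and we can choose $F$ with $J_F(E)=0$. Then $\theta(y_1)$ is a unit at $b$, so $\ord_b\theta=0$. Apply (1) and (3).
\end{proof}

\section{Ramification on relative curves}

\subsection{}\label{isigma}
Let $Y\to X$, $G$ and $\Gamma$ be as in \ref{skeleta}, and let $p$ be the residue characteristic of $\Omega$. Let $y$ be a point of type $2$ with image $x$, and $I_y$ the kernel of the action of its stabilizer $G_y$ on $C_y$. As the value group is divisible, $I_y$ is a $p$-group, trivial if $p=0$. The map $C_y/G_y\to C_x$ is purely inseparable, so these curves have the same points and the same genus. For $\sigma\in G$, put
\[
i_\sigma(y)=\inf_{\phi\in\sO_y}v_y(\sigma\phi-\phi)\ \text{ if }\sigma\in G_y,\qquad i_\sigma(y)=0\ \text{ otherwise}.
\]

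Let $\sigma\in I_y-\{1\}$ and let $w$ be separating. Then $i_\sigma(y)=v_y(\sigma w-w)>0$. Indeed, $\sigma$ and the identity give two maps from $\sO_y$ to the local ring $\sO_y/(\sigma w-w)$ which agree on $\sO_\Omega[w]$ and on residue fields, so they are equal by \'etaleness. Dividing $\sigma-1$ by a constant of valuation $i_\sigma(y)$ and reducing, we get a non-zero rational vector field $\delta_\sigma$ on $C_y$.

Now let $y$ be a vertex, $\fp\in C_y$, and $w$ a coordinate on $A_\fp$ as in \ref{skeleta}. For $\sigma\in G_\fp-\{1\}$, put
\[
n_\fp(\sigma)=\ord_\fp\widetilde{(\sigma w-w)}=
\begin{cases}\ord_\fp\delta_\sigma&\text{if }\sigma\in I_y,\\
\ord_\fp(\sigma\tilde w-\tilde w)\ge1&\text{if }\sigma\notin I_y.\end{cases}
\]
The closed points fixed by $\sigma$ are punctures, so $\sigma w-w$ has no other zero on $A_\fp$. By \ref{skeleta} we get the following.
\begin{itemize}
\item[(a)] If $\fp$ is not an edge, all the $n_\fp(\sigma)$ vanish. In particular $G_\fp=I_y$.
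\item[(b)] If $\fp$ is an edge, then $i_\sigma=v(\sigma w-w)-v(w)$ along it, since at each interior point of type $2$ a multiple of $w$ generates the residue field. So $i_\sigma$ is affine, with slope $n_\fp(\sigma)-1$. For a leg, $n_\fp(\sigma)$ is the order of $\sigma w-w$ at the puncture. For $\sigma\notin G_\fp$, the function $i_\sigma$ vanishes on the closed edge.
\end{itemize}

\subsection{}\label{lambda}
Let $M$ be a $\Lambda[G]$-module of dimension $r$. For $t>0$, define lower and upper ramification groups at $y$ by
\[
G_{y,t}=\{\sigma: i_\sigma(y)\ge t\},\qquad
\varphi_y(t)=\int_0^t|G_{y,t'}|\,dt'=\sum_{\sigma\in G}\min(i_\sigma(y),t),\qquad
G_y^{\varphi_y(t)}=G_{y,t}.
\]
They are normal in $G_y$ and contained in $I_y$. Put $\lambda_j(y)=\sup\{t>0:\codim M^{G_y^t}\ge j\}$. Equivalently,
\begin{equation}\label{maxmin}
\lambda_j=\max_T\ \min_{\sigma\in T}\ \sum_{\sigma'\in G}\min(i_{\sigma'},i_\sigma),
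\end{equation}
where $T$ runs over the subsets of $G-\{1\}$ with $\codim M^T\ge j$, and an empty maximum is $0$. By \ref{isigma}(b), the $\lambda_j$ define continuous piecewise affine functions $\lambda_1\ge\dots\ge\lambda_r\ge0$ on $\Gamma$. They have finitely many break points, all of type $2$. We subdivide $\Gamma$ so that they are affine on every edge, and we put $L_h=\lambda_1+\dots+\lambda_h$ for $0\le h\le r$.

For an oriented edge $e$ of $\Gamma$, let $\partial_e$ be the slope along $e$. Let $d(e)$ be the codimension of the invariants in $M$ of the stabilizer of an edge above $e$, and put
\[
A_h(e)=\partial_eL_h+\min(h,d(e)).
\]
For a vertex $x$ and $y$ above it, put $\rho(x)=\codim M^{I_y}$. This is the number of non-zero $\lambda_j(x)$. The $G_y/I_y$-module $M^{I_y}$ defines a sheaf $\sG_x$ on $C_y/G_y$, which is lisse away from the edges by \ref{isigma}(a). We write $\ra^{(h)}(\sG_x,e)$ and $\rlc^{(h)}(\sG_x,e)$ for its invariants at the point $e$.

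\begin{proposition}\label{local}
\begin{itemize}
\item[(1)] If $e$ is a leg oriented toward its puncture $b$, then $A_h(e)=\ra^{(h)}(b)$, computed for the sheaf on $X$ defined by $M$.
\item[(2)] Let $e$ be an edge leaving a vertex $x$, and put $\rho=\rho(x)$. For $h\ge\rho$,
\[
\partial_eL_h=\partial_eL_\rho+\rlc^{(h-\rho)}(\sG_x,e).
\]
\item[(3)] For $h\le\rho(x)$, the sum over the edges leaving $x$ satisfies
\[
\sum_e(\partial_eL_h+h)\ge h(2-2g_x),
\]
with equality if $h=\rho(x)$.
\end{itemize}
\end{proposition}

\begin{proof}
(1) Let $\fp$ be a leg above $e$. Then $G_\fp$ is the inertia group at its puncture, and $n_\fp(\sigma)-1$ is the classical lower ramification number of $\sigma$. For the metric of $\Gamma$, the asymptotic slope of the inner sum in \eqref{maxmin} is
\[
|G_\fp|^{-1}\sum_{\sigma'\in G_\fp}\min\bigl(n_\fp(\sigma')-1,\,n_\fp(\sigma)-1\bigr)
\]
if $\sigma\in G_\fp$, where $n_\fp(1)=\infty$, and it is $0$ otherwise. This is the upper ramification number of $\sigma$ \cite[IV, \S3, Lemme 3]{Se}. So $\partial_e\lambda_j=\rlc_j(b)$, and \eqref{classical} applies.

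(2) Let $\fp$ be an edge at $y$ above $e$, and $y'$ a point on it at a small distance $\epsilon$ from $y$. As a $G_y$-module, $M$ is the direct sum of $M^{I_y}$ and a complement. Since $G_{y'}\subseteq G_y$, the $\lambda_j(y')$ are those of the two summands taken together. Those of the complement stay away from $0$ as $\epsilon\to0$. For $t$ below a fixed positive constant, \ref{isigma}(b) shows that $G_{y',t}$ is the inverse image of the classical lower ramification group of index $t/\epsilon$ of $G_\fp/I_y$. So $\varphi_{y'}(t)=\epsilon|G_\fp|\varphi(t/\epsilon)$, where $\varphi$ is the Herbrand function of $G_\fp/I_y$. Hence the numbers attached to $M^{I_y}$ at $y'$ are $\epsilon|G_\fp|$ times the upper slopes of $\sG_x$ at $e$. The factor $\epsilon|G_\fp|$ is the distance to $x$ in $\Gamma$, and (2) follows.

(3) The case $h=0$ is trivial. Suppose first that $\lambda_h(x)>\lambda_{h+1}(x)$, where $\lambda_{r+1}=0$. We prove equality in this case, which includes $h=\rho(x)$. Let $M'$ be the $G_y$-stable complement of the invariants of the $p$-group $G_y^{\lambda_h(x)}$. Then $\dim M'=h$ and $M'^{I_y}=0$. Let $\chi$ be the Brauer character of $M'$, which we only evaluate on elements of $p$-power order. By continuity, $M'$ accounts for the $h$ largest $\lambda_j$ at all points $y'$ of the skeleton near $y$. Therefore
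\[
L_h(y')=\int_0^\infty|G_{y',t}|\codim M'^{G_{y',t}}\,dt=\sum_{\sigma\ne1}i_\sigma(y')\,(h-\chi(\sigma)).
\]
We differentiate along an edge $\fp$ above $e$, using \ref{isigma}(b). For $\sigma\in G_\fp-I_y$, the slope $n_\fp(\sigma)-1$ depends only on the coset $\sigma I_y$, and it vanishes unless $\sigma$ has $p$-power order. Since $M'^{I_y}=0$, the sum of $\chi$ over such a coset is zero, and so is its sum over $I_y$. Let
\[
\mathfrak d_\fp=\sum_{\bar\sigma\in G_\fp/I_y,\ \bar\sigma\ne1}n_\fp(\bar\sigma)
\]
be the different exponent of $C_y\to C_y/G_y$ at $\fp$. We obtain
\[
|G_\fp|\,\partial_eL_h=\sum_{\sigma\in I_y-\{1\}}(\ord_\fp\delta_\sigma-1)(h-\chi(\sigma))+h|I_y|\bigl(\mathfrak d_\fp-|G_\fp/I_y|+1\bigr),
\]
that is,
\[
|G_\fp|\,(\partial_eL_h+h)=\sum_{\sigma\in I_y-\{1\}}(h-\chi(\sigma))\ord_\fp\delta_\sigma+h|I_y|\,\mathfrak d_\fp .
\]
By \ref{isigma}(a), the right side vanishes when $\fp$ is not an edge. There are $|G_y|/|G_\fp|$ edges at $y$ above $e$, and the divisor of $\delta_\sigma$ has degree $2-2g_y$. Summing over $\fp$ and using the Riemann--Hurwitz formula, we get
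\[
|G_y|\sum_e(\partial_eL_h+h)=h|I_y|\Bigl(2-2g_y+\sum_\fp\mathfrak d_\fp\Bigr)=h|G_y|(2-2g_x).
\]

Any other $h\le\rho(x)$ lies between two consecutive indices $h_1<h_2$ already treated. As the $\lambda_j$ decrease with $j$, we have $(h_2-h_1)L_h\ge(h_2-h)L_{h_1}+(h-h_1)L_{h_2}$ on $\Gamma$, with equality at $x$. The same inequality thus holds for the slopes along the edges leaving $x$, and (3) follows.
\end{proof}

\begin{lemma}\label{tree}
Let $x$ be a vertex of genus $0$. Orient one edge $e_0$ toward $x$ and the other edges at $x$ away from $x$. Then $A_h(e_0)\le\sum_{e\ne e_0}A_h(e)$ for $0\le h\le r$.
\end{lemma}

\begin{proof}
Put $\rho=\rho(x)$. For each edge $e$ at $x$, let $d_e$ be the codimension of the inertia invariants of $\sG_x$ at $e$, and $\sw_e$ its Swan conductor. Then $d(e)=\rho+d_e$. For $h\le\rho$ the lemma is thus Proposition \ref{local}(3), with equality for $h=\rho$.

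Let $h=\rho+h'$ with $h'>0$, and put $d'=\min(h',d_{e_0})$. By Proposition \ref{local}(2) and \eqref{classical}, we must prove that
\begin{equation}\label{tame}
d'-\rlc^{(h')}(\sG_x,e_0)\le\sum_{e\ne e_0}\ra^{(h')}(\sG_x,e).
\end{equation}
This is clear if $d_{e_0}=0$. It is also clear if $d_e\ge h'$ for some $e\ne e_0$, as the right side is then at least $h'$. In the remaining case the right side is $\sum_{e\ne e_0}(\sw_e+d_e)$.

Extend $\sG_x$ to the projective line by direct image. Its $H^0$ and $H^2$ are the invariants and the coinvariants of the monodromy group. Both have dimension at most $\operatorname{rk}\sG_x-d_{e_0}$. For $H^2$ we use that the inertia group at $e_0$ is an extension of a cyclic group by a group of order prime to $\ell$, so that its invariants and coinvariants have the same dimension. The Grothendieck--Ogg--Shafarevich formula now gives
\[
2\operatorname{rk}\sG_x-\sum_e(\sw_e+d_e)\le2(\operatorname{rk}\sG_x-d_{e_0}).
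\]
So the right side of \eqref{tame} is at least $(d_{e_0}-\sw_{e_0})^+$. On the other hand, at most $d_{e_0}$ upper slopes at $e_0$ are non-zero, so $\rlc^{(h')}(\sG_x,e_0)\ge d'\sw_{e_0}/d_{e_0}$. The left side of \eqref{tame} is therefore at most $(d'/d_{e_0})(d_{e_0}-\sw_{e_0})$, and we are done.
\end{proof}

\begin{theorem}\label{curves}
Let $\cC$ be an affine $\sO_\Omega$-scheme of finite presentation, and $\cU$ an open subscheme which is smooth of relative dimension $1$ and dense in both fibers. Let $\sF$ be a lisse sheaf of rank $r$ on $\cU$ and $\theta$ a relative vector field on $\cU$. Let $g\in\sO(\cC)$, $\kappa\in\bQ_{>0}$ and $1\le m\le r$. Assume that every closed point $b$ of the normalized generic fiber satisfies $\ord_b\theta\ge0$ and
\begin{equation}\label{curveineq}
\sum_{j=1}^m(\ra_j(b)-\ord_b\theta)^+\le\kappa\ord_bg .
\end{equation}
Then \eqref{curveineq} holds at every closed point of the normalized special fiber.
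\end{theorem}

\begin{proof}
Let $b_0$ be such a point. We may assume that neither $\theta$ nor $g$ vanishes identically on its component, since otherwise there is nothing to prove. When $\ord_b\theta$ is finite, \eqref{curveineq} is equivalent to
\begin{equation}\label{allh}
\ra^{(h)}(b)\le h\ord_b\theta+\kappa\ord_bg\qquad(0\le h\le m).
\end{equation}

\emph{Step 1: the graph.} The local ring of $\cU$ at a generic point of the special fiber is a valuation ring with the same value group as $\sO_\Omega$. So the component through $b_0$ defines a point $x_0$ of type $2$ on the smooth projective model $X$ of a component of $\cU_\Omega$, and $b_0\in C_{x_0}$. Let $Y\to X$ be the Galois cover given by a component of the $\mathrm{GL}_r(\Lambda)$-torsor of bases of $\sF$. Let $G$ be its group and $M$ the representation defining $\sF$.

Let $z_1,\dots,z_N$ generate $\sO(\cC)$. Let $\Sigma$ be the set of points $x\in X^{\mathrm{an}}$ of type $2$ such that all $z_i$ lie in $\sO_x$ and one of them has non-constant reduction. The center on $\cC$ of such a point is a generic point of the special fiber, so $\sO_x$ is the local ring of $\cU$ there. Hence $\Sigma$ is finite, it contains $x_0$, and $\rho=0$ on $\Sigma$.

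Choose $\Gamma$ as in \ref{lambda}, so that the points of $\Sigma$ are vertices and $b_0$ is an edge at $x_0$. We also require the zeros and poles of $\theta$, of $g$ and of the non-zero $z_i$ to be punctures, and each $v(z_i)$ to have constant sign on each open edge. The conditions $v(z_i)\ge0$ then define a subgraph $\Gamma_+$, which contains $\Sigma$ and the edge $b_0$. Its legs lead to points of the normalized generic fiber of $\cC$. If $x$ is a vertex of $\Gamma_+$ outside $\Sigma$, all edges of $\Gamma$ at $x$ lie in $\Gamma_+$. Since $\Gamma$ is connected, every component of $\Gamma_+$ meets $\Sigma$.

Put $\gamma(x)=\kappa\,v_x(g)$ and $\tau(x)=\inf_{\phi\in\sO_x}v_x(\theta\phi)$. The infimum is attained at any separating element. On an edge with coordinate $w$ we thus have $\tau=v(\theta w)-v(w)$. So $\gamma$ and $\tau$ are affine on edges. For an edge $e$ leaving a vertex $x$, we have $\partial_e\gamma=\kappa\ord_e\tilde g$ and $\partial_e\tau+1=\ord_e\tilde\theta$, where $\tilde\theta$ is the non-zero reduction of a multiple of $\theta$. For a leg leading to $b$, these numbers are $\kappa\ord_bg$ and $\ord_b\theta$. Since $\tilde g$ and $\tilde\theta$ have order zero away from the edges,
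\begin{equation}\label{balance}
\sum_e\partial_e\gamma=0,\qquad\sum_e(\partial_e\tau+1)=2-2g_x .
\end{equation}
On $\Sigma$ we have $L_h=0$, $\tau\ge0$ and $\gamma\ge0$. Moreover $\tau(x_0)=\gamma(x_0)=0$.

\emph{Step 2: pruning.} Remove the legs of $\Gamma_+$, and orient each toward its puncture. Then, as long as there is a vertex outside $\Sigma$ of genus $0$ and valence $1$, remove it together with its edge, and orient this edge toward it. Call $\Gamma_0$ the compact graph that remains. Each of its components meets $\Sigma$. Every removed edge $e$ satisfies
\begin{equation}\label{pruned}
\partial_e\tau+1\ge0,\qquad A_h(e)\le h(\partial_e\tau+1)+\partial_e\gamma\quad(0\le h\le m).
\end{equation}
For a leg, this is the hypothesis, by Proposition \ref{local}(1). For the other edges, it follows by induction from \eqref{balance} and Lemma \ref{tree}.

\emph{Step 3: the maximum principle.} Consider a continuous piecewise affine function on $\Gamma_0$ which is convex on each edge, and whose outgoing slopes have non-negative sum at each vertex outside $\Sigma$. If it attains its maximum at such a vertex, it is constant on the adjacent edges. Hence it attains its maximum on $\Sigma$.

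We first apply this to $-\tau$. Let $x\notin\Sigma$ be a vertex of $\Gamma_0$, of valence $\nu$ in $\Gamma_0$. By \eqref{balance} and \eqref{pruned}, the slopes of $\tau$ along the edges of $\Gamma_0$ leaving $x$ have sum at most $2-2g_x-\nu$. This number is at most $0$ by the construction of $\Gamma_0$. So $\tau\ge0$ on $\Gamma_0$.

We next apply it to $\Psi=\max_{0\le h\le m}\Psi_h$, where $\Psi_h=L_h-h\tau-\gamma$. This function is convex on edges. Let $x\notin\Sigma$ be a vertex of $\Gamma_0$, and $h$ the least index with $\Psi(x)=\Psi_h(x)$. Either $h=0$ or $\lambda_h(x)>\tau(x)\ge0$, so $h\le\rho(x)$. By Proposition \ref{local}(3) and \eqref{balance}, the slopes of $\Psi_h$ along all edges of $\Gamma$ leaving $x$ have non-negative sum. For a removed edge $e$ at $x$, we have $A_h(e)=\partial_eL_h+h$, so $\partial_e\Psi_h\le0$ by \eqref{pruned}. The sum over the edges of $\Gamma_0$ is therefore non-negative. The same holds for $\Psi$, since $\Psi\ge\Psi_h$ with equality at $x$. As $\Psi\le0$ on $\Sigma$, we conclude that $\Psi_h\le0$ on $\Gamma_0$ for all $h\le m$.

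\emph{Step 4: conclusion.} Let $e$ be the edge $b_0$, oriented away from $x_0$. If $e$ was removed, it satisfies \eqref{pruned}. Otherwise $\Psi_h(x_0)=0$ and Step 3 give $\partial_e\Psi_h\le0$, which again implies the second inequality of \eqref{pruned}. The sheaf $\sG_{x_0}$ agrees generically with the restriction of $\sF$ to the special fiber. So $A_h(e)=\ra^{(h)}(b_0)$ by Proposition \ref{local}(2) and \eqref{classical}. This proves \eqref{allh} at $b_0$.
\end{proof}

\section{Proofs of the main theorems}

\subsection{}\textbf{Proof of Theorem \ref{mainsing}.}
We may assume that $s\ne\eta$ and that $E$ does not meet $U_{\bar s}$. The statement is local on $X$, so we take $X$ affine and $R=\kappa\cdot\mathrm{div}(g)$. Fitting ideals commute with base change. By \ref{trait} and Lemma \ref{radius}, we may thus assume that $S$ is a trait with closed point $s$. Embed $X$ in $\bA^N_S$. By the definition of $\sJ$, there are $F_1,\dots,F_{N-n}$ in the ideal of $X$ with $J_F(E)=\ord_E\sJ$.

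Let $\Omega$ be a completed algebraic closure of $k(\eta)(u,u')$ for the Gauss valuation. Let $\cC\subseteq X\times_S\Spec\sO_\Omega$ be defined by \eqref{section}, and let $\cU\subseteq\cC$ be the inverse image of $U$. The two fibers of $\cC$ are the generic curves of $X_{\bar\eta}$ and $X_s$. By Lemma \ref{bertini}(1) and the Jacobian criterion, $\cU$ is smooth of relative dimension $1$ and dense in both fibers. The formula of \ref{field} defines a relative vector field $\theta$ on $\cU$.

We check the hypotheses of Theorem \ref{curves} at a closed point $b$ of the normalized generic fiber. They are obvious if $b\in\cU$, where all $\ra_j(b)$ vanish. Otherwise $b$ lies over a prime divisor $E'$ of $Z_{\bar\eta}$, with some index $q'$. Proposition \ref{compare}(1) and (2) give $\ord_b\theta\ge0$ and
\[
\ra^{(m)}(b)\le q'\ra^{(m)}(E')\le q'\ord_{E'}R=\kappa\ord_bg .
\]
Now choose a point $b_0$ of the normalized special fiber over $E$, with index $q$. Proposition \ref{compare}(3) and Theorem \ref{curves} give
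\[
q\sum_{j\le m}(\ra_j(E)-\ord_E\sJ)^+\le\sum_{j\le m}(\ra_j(b_0)-\ord_{b_0}\theta)^+\le\kappa\ord_{b_0}g=q\ord_ER .
\]
This proves the theorem.\hfill$\Box$

\begin{remark}\label{gorenstein}
Suppose that $n=1$ and that $f$ is flat with Gorenstein fibers. In Theorem \ref{curves} we may then take for $\theta$ a local generator of the dual of the relative dualizing sheaf. At a point of a normalized geometric fiber, its order is that of the conductor ideal of the normalization. So Theorem \ref{mainsing} holds with this ideal in place of $\sJ$.
\end{remark}

\subsection{}\label{proofi}\textbf{Proof of Theorem \ref{main}(i).}
The inequality for $\ra^{(m)}$ is Theorem \ref{mainsing} for $R=\sum_ie_i^{-1}\ra^{(m)}(D_{i,\bar\eta})D_i$, since $\sJ=\sO_X$.

Assume that $s\ne\eta$, the other case being trivial. Pull back to a trait as in \ref{trait}, large enough that the reduced components of $D_{\bar\eta}$ are defined over its generic point. Then $X$ becomes regular, and $D_i$ becomes $e_i$ times a sum of relative effective Cartier divisors with geometrically integral generic fibers. So $\mu_i$ is the sum of their multiplicities along $E$. In particular the $\mu_i$ are integers and $\sum\mu_i\ge1$.

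Let $h$ be the number of $j\le m$ with $\ra_j(E)\ne0$. A non-zero $\ra_j$ is at least $1$. Therefore
\[
\rc^{(m)}(E)=\ra^{(h)}(E)+m-h\le\sum_i\mu_i\bigl(\ra^{(h)}(D_{i,\bar\eta})+m-h\bigr)\le\sum_i\mu_i\,\rc^{(m)}(D_{i,\bar\eta}).
\]
This completes the proof of (i).\hfill$\Box$

\subsection{}\textbf{Proof of Theorem \ref{main}(ii).}
By \eqref{sandwich}, part (i) implies \eqref{logweak}, and \eqref{hybrid} implies \eqref{logstrong}. It remains to prove \eqref{hybrid}, for $s\neq\eta$.

As in \ref{proofi}, we pass to a trait and replace each $D_i$ by its reduced components. The sum in \eqref{hybrid} does not change, and one component of $D_{i_0}$ still has multiplicity non-zero in $k(s)$. We apply Lemma \ref{branch} to it, localize for the \'etale topology and decompose again. We may thus assume that $D_{i_0}=\mathrm{div}(g_0)$ is smooth over $S$ and that $\mu_{i_0}=1$.

Let $\beta$ be invertible on $S$, and let $X'\to X$ be the cover obtained by extracting a $\beta$-th root of $g_0$. It is smooth over $S$. Let $D'$ and $E'$ be the reduced inverse images of $D_{i_0}$ and $E$. Then $D'$ has multiplicity $1$ along $E'$. For $i\ne i_0$, the cover is \'etale at the generic points of $D_{i,\bar\eta}$. So the components above $D_i$ have the same generic slopes as $D_i$, and their multiplicities along $E'$ add up to $\beta\mu_i$. Part (i) for $X'$ and \eqref{kummer} give
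\[
\beta\,\rlc^{(m)}(E)\le\rc^{(m)}(E')\le\beta\,\rlc^{(m)}(D_{i_0,\bar\eta})+m+\beta\sum_{i\ne i_0}\mu_i\,\rc^{(m)}(D_{i,\bar\eta}).
\]
Dividing by $\beta$ and letting $\beta\to\infty$ proves \eqref{hybrid}.\hfill$\Box$

\subsection{}\textbf{Proof of Theorem \ref{main}(iii).}
By Chevalley's theorem and Lemma \ref{radius}, we may replace $S$ by any integral $S$-scheme of finite type which dominates it. We may also remove from $X$ a closed subset containing no component of a fiber of $D$. Spreading out from $\bar\eta$, we can thus arrange that each $D_i$ is $e_i$ times a divisor smooth over $S$, and that these divisors are disjoint. This proves the assertion on multiplicities. For the slopes, we may assume that $S$ and $X$ are affine and that $D=\mathrm{div}(g)$ is irreducible and smooth over $S$.

Consider first the $\ra_j$, which determine the $\rc_j$, and suppose that $n=1$. We may assume that $D$ is a section. Take a torsor under a finite group $G$ which trivializes $\sF$. Over $\bar\eta$ it extends to a finite cover of $X_{\bar\eta}$ by a smooth curve. Choose a point $y$ above $D_{\bar\eta}$, with stabilizer $G_y$, and a uniformizer $w$ at $y$. For $\sigma\in G_y-\{1\}$, the function $\sigma w-w$ is a power of $w$ times a unit. For $\sigma\notin G_y$, the points $\sigma y$ and $y$ are disjoint. After a base change as above, these data and relations spread out over $S$. The inertia group and its lower ramification filtration are then the same in all fibers, and so are the $\ra_j$.

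For general $n$, embed $X$ in $\bA^N_S$. Equations \eqref{section} define a scheme over $S'=\bA_S^{nN+n-1}$. By Lemma \ref{bertini}, over a dense open subset $V'\subseteq S'$ it is a smooth relative curve on which $D$ cuts out an \'etale divisor. By the case $n=1$ and Corollary \ref{equal}, after shrinking $V'$ the slopes at all geometric points of this divisor are the $\ra_j(D_{\bar\eta})$. Let $s$ lie in the image of $V'$, which is open and dense in $S$. Then $V'$ contains the generic point of $S'_s$. Corollary \ref{equal} for $X_{\bar s}$ gives $\ra_j(E)=\ra_j(D_{\bar\eta})$ for every $E$.

For the $\rlc_j$ we argue as in \cite[Proposition 5.6]{HT}. Shrink $S$ so that some integer $\beta>r^2$ is invertible. Apply what precedes to the cover obtained by extracting a $\beta$-th root of $g$. By \eqref{kummer}, over a dense open subset of $S$ we get
\[
|\rlc_j(E)-\rlc_j(D_{\bar\eta})|\le1/\beta<1/r^2 .
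\]
Every logarithmic slope has denominator at most $r$. This is trivial in characteristic $0$. In characteristic $p$ it follows from the integrality of the Swan conductor \cite{Xi}, applied to each summand of the logarithmic slope decomposition; see \cite[Lemma 4.1]{HT}. Hence $\rlc_j(E)=\rlc_j(D_{\bar\eta})$.\hfill$\Box$

\section{Optimality}

\subsection{}\label{AS}
Assume that $\Lambda$ contains a primitive $p$-th root of unity, and put $k=\overline{\mathbb F}_p$. Let $\sL(\phi)$ be the rank one sheaf attached to the equation $T^p-T=\phi$. It does not change if a summand $\psi^p$ of $\phi$ is replaced by $\psi$. Suppose that $\phi$ has a pole of order $d\ge1$ along $E$. We use the following standard facts; see \cite{AS3}, or use Corollary \ref{equal} and \eqref{kummer}. We always have $\rlc_1(E)\le d$. If $p\nmid d$, then $\rlc_1(E)=d$ and $\rc_1(E)=d+1$. If $p\mid d$ and the leading coefficient is not a $p$-th power in the function field of $E$, then $\rlc_1(E)=\rc_1(E)=d$.

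\subsection{}\textbf{Proof of Theorem \ref{counter}.}
Let $S=\Spec k[t]$ and $X=\Spec k[t,x,y^{\pm1}]$. Choose distinct $\alpha_i\in k^\times$ and put
\[
g_i=x^{\mu_i}-\alpha_ity,\qquad D_i=\mathrm{div}(g_i),\qquad g=\prod_ig_i,\qquad\sF=\sL(y/g^p).
\]
Each $D_i$ is irreducible with smooth generic fiber. In the fiber $t=0$, it has multiplicity $\mu_i$ along $E=\{x=0\}$. On this fiber $y/g^p=y/x^{p\sum\mu_i}$, so $\rlc_1(E)=p\sum\mu_i$. On the geometric generic fiber we have, for each $i$,
\[
\frac y{g^p}=\Bigl(\frac{x^{\mu_i/p}}{(\alpha_it)^{1/p}\,g}\Bigr)^p-\frac{g_i}{\alpha_it\,g^p}.
\]
The function in parentheses has a simple pole along $D_{i,\bar\eta}$, and the last term has a pole of order $p-1$. So $\rlc_1(D_{i,\bar\eta})+1\le p$. Hence the right side of \eqref{logweak} is at most $p\sum\mu_i=\rlc_1(E)$, and \eqref{logweak} is an equality.\hfill$\Box$

\smallskip
Direct sums of copies of $\sF$ give equality for all $m$ and $r$. In particular, the inequality for Swan conductors, which is the case $m=r$ of \eqref{logstrong}, fails as well.

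\subsection{}
The same phenomenon occurs in mixed characteristic. Let $S=\Spec\mathbb Z_p[\zeta_p]$ and $\varpi=\zeta_p-1$. Let $X=\bA^1_S\times_S\mathbb G_{m,S}$, with coordinates $x,y$, and $D=\mathrm{div}(x^p+\varpi^py)$. Consider the cyclic cover $w^p=x^p+\varpi^py$ of $U_\eta$. The substitution $w=x(1+\varpi T)$ shows that it extends to an \'etale cover of $U$, with special fiber $T^p-T=y/x^p$. A non-trivial character of its group gives a sheaf with $\rlc_1(E)=\rc_1(E)=p$ along $E=\{x=0\}$, where $D$ has multiplicity $p$. So Corollary \ref{mixed} is sharp, and \eqref{logstrong} fails again.

\subsection{}\label{exjac}
We show that the error term in Theorem \ref{mainsing} is attained. Let $S=\Spec k[t]$, and let $X\subseteq\bA^3_S$ be the hypersurface
\[
z_2^{p+1}=z_1^p+ty .
\]
Take $U=\{z_2\ne0\}$ and $\sF=\sL(y/z_2^{4p})$. We have $\sJ=(z_2^p,t)$. The geometric generic fiber is the plane with coordinates $z_1,z_2$, on which
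\[
\frac y{z_2^{4p}}=\frac1{t\,z_2^{3p-1}}-\Bigl(\frac{z_1}{t^{1/p}z_2^4}\Bigr)^p .
\]
Since $3p-1>4$, the conductor along $z_2=0$ is $3p$, and we may take $R=3p\cdot\mathrm{div}(z_2)$. The fiber $t=0$ is normalized by the plane with coordinates $x,y$, where $z_1=x^{p+1}$ and $z_2=x^p$. Along $E=\{x=0\}$ we find
\[
\ra_1(E)=4p^2,\qquad\ord_ER=3p^2,\qquad\ord_E\sJ=p^2 .
\]
So Theorem \ref{mainsing} is an equality here, and direct sums give equality for every $m$. The conductor ideal of the normalization has order $p(p-1)<p^2$ along $E$. Hence Remark \ref{gorenstein} does not extend to relative dimension $2$.

\begin{thebibliography}{ABBR}

\bibitem[AS1]{AS1} A. Abbes and T. Saito, \emph{Ramification of local fields with imperfect residue fields}, Amer. J. Math. 124 (2002), 879--920.

\bibitem[AS2]{AS2} A. Abbes and T. Saito, \emph{Ramification of local fields with imperfect residue fields II}, Doc. Math., Extra Volume Kato (2003), 5--72.

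\bibitem[AS3]{AS3} A. Abbes and T. Saito, \emph{Analyse micro-locale $\ell$-adique en caract\'eristique $p>0$: le cas d'un trait}, Publ. Res. Inst. Math. Sci. 45 (2009).

\bibitem[ABBR]{ABBR} O. Amini, M. Baker, E. Brugall\'e and J. Rabinoff, \emph{Lifting harmonic morphisms I: metrized complexes and Berkovich skeleta}, Res. Math. Sci. 2 (2015); arXiv:1303.4812.

\bibitem[An]{An} Y. Andr\'e, \emph{Structure des connexions m\'eromorphes formelles de plusieurs variables et semi-continuit\'e de l'irr\'egularit\'e}, Invent. Math. 170 (2007).

\bibitem[Ba]{Ba} A. Bah, \emph{Variation of the Swan conductor of an $\mathbb F_\ell$-sheaf on a rigid annulus}, arXiv:2201.12820.

\bibitem[Bo]{Bo} V. Bojkovi\'c, \emph{Canonical factorizations of morphisms of Berkovich curves}, arXiv:1911.00778.

\bibitem[EGA]{EGA} A. Grothendieck and J. Dieudonn\'e, \emph{\'El\'ements de g\'eom\'etrie alg\'ebrique}, Publ. Math. IH\'ES (1960--1967).

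\bibitem[H19]{H19} H. Hu, \emph{Logarithmic ramifications of \'etale sheaves by restricting to curves}, Int. Math. Res. Not. (2019); arXiv:1704.04734.

\bibitem[H23]{H23} H. Hu, \emph{Semi-continuity of conductors, and ramification bound of nearby cycles}, J. Reine Angew. Math. (2023); arXiv:2102.06105.

\bibitem[HT]{HT} H. Hu and J.-B. Teyssier, \emph{Semi-continuity for conductor divisors of \'etale sheaves}, arXiv:2502.11063.

\bibitem[HY]{HY} H. Hu and E. Yang, \emph{Semi-continuity for total dimension divisors of \'etale sheaves}, Internat. J. Math. 28 (2017); arXiv:1511.04866.

\bibitem[Ka]{Ka} K. Kato, \emph{Swan conductors with differential values}, Adv. Stud. Pure Math. 12 (1987).

\bibitem[Ke]{Ke} K. S. Kedlaya, \emph{$p$-adic differential equations}, Cambridge University Press, 2010.

\bibitem[La]{La} G. Laumon, \emph{Semi-continuit\'e du conducteur de Swan (d'apr\`es P. Deligne)}, Ast\'erisque 82--83 (1981).

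\bibitem[PP]{PP} J. Poineau and A. Pulita, \emph{The convergence Newton polygon of a $p$-adic differential equation IV: controlling graphs}, arXiv:2412.02341.

\bibitem[Ra]{Ra} L. Ramero, \emph{Local monodromy in non-archimedean analytic geometry}, Publ. Math. IH\'ES 102 (2005).

\bibitem[Se]{Se} J.-P. Serre, \emph{Corps locaux}, Hermann, 1968.

\bibitem[Te]{Te} M. Temkin, \emph{Metric uniformization of morphisms of Berkovich curves}, Adv. Math. 317 (2017); arXiv:1410.6892.

\bibitem[Xi]{Xi} L. Xiao, \emph{On ramification filtrations and $p$-adic differential modules, I: the equal characteristic case}, Algebra Number Theory 4 (2010).

\end{thebibliography}

\end{document}
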